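\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title[Loss of surface tension]{Loss of surface tension in limits of\\ two-phase Navier--Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Take any classical planar flow of a viscous drop in a second viscous fluid, without surface tension. We prove that it is a strong limit of classical solutions having a fixed positive surface tension. Their interfaces are Jordan curves of bounded length, and their external forces converge strongly in the dual of the energy space. Hence weak solutions are not sequentially stable under the natural energy bounds, and the limit varifold need not be rectifiable. A stationary version, with forces tending to zero in $L^2$, also applies to the Muskat problem.
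\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the compactness problem for the flow of two immiscible viscous fluids with surface tension. Let $\Omega\subset\R^2$ be a smooth, bounded and simply connected domain. One fluid occupies $E(t)\Subset\Omega$ and the other occupies the rest of $\Omega$. The density $\rho_E$ and the viscosity $\mu_E$ are positive constants in each phase. With $\Gamma(t)=\partial E(t)$ and $Du=(\nabla u+\nabla u^T)/2$, the equations are
\begin{equation}\label{NS}
\begin{array}{ll}
\rho_E(\partial_tu+u\cdot\nabla u)=\operatorname{div}(2\mu_EDu)-\nabla p+f,\quad \operatorname{div}u=0&\mbox{in }\Omega\setminus\Gamma(t),\\[2pt]
{}[u]=0,\qquad [2\mu_EDu-pI]\,n+\sigma\kappa n=0&\mbox{on }\Gamma(t),\\[2pt]
\mbox{normal velocity of }\Gamma(t)=u\cdot n&\mbox{on }\Gamma(t),
\end{array}
\end{equation}
together with $u=0$ on $\partial\Omega$. Here $n$ is the inner unit normal, $\kappa$ is the curvature, $[\,\cdot\,]$ is the inner value minus the outer one, $\sigma$ is the coefficient of surface tension and $f$ is an external force. Classical solutions obey
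\begin{equation}\label{energy}
\frac{d}{dt}\Big(\int_\Omega\frac{\rho_E|u|^2}2\,dx+\sigma\cH^1(\Gamma(t))\Big)
=-\int_\Omega2\mu_E|Du|^2\,dx+\int_\Omega f\cdot u\,dx.
\end{equation}
The problem is to identify the limit of a sequence of solutions whose energies are bounded and whose forces converge. One may think of the forces as containing the consistency errors of an approximation scheme. Several sheets of the interface may collapse onto one curve, so the best that one can expect is a limit interface with integer multiplicity, carrying the tension $\sigma$ on each sheet.

We show that this expectation is false, and that the surface tension can disappear altogether. Our main theorem says that \emph{every} classical solution of \eqref{NS} with coefficient $0$ and with a Jordan curve as its interface is a limit of classical solutions $(u_k,E_k)$ with any prescribed coefficient $\sigma>0$. The interfaces $\partial E_k(t)$ are smooth Jordan curves of uniformly bounded length, and
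\begin{equation}\label{introconv}
\sup_{t\in[0,T]}\big(\|u_k-u\|_{H^1}+\|\partial_tu_k-\partial_tu\|_{L^2}+\|f_k-f\|_{-1}\big)\to0,
\end{equation}
where $\|\cdot\|_{-1}$ is the norm dual to divergence-free fields in $H^1_0$. If the limit flow does not stretch its interface, the coefficient $0$ may be replaced by any real number.

The closest earlier works are those on varifold solutions. These were constructed by Plotnikov \cite{Pl} for shear-thickening fluids in the plane, and by Abels \cite{Ab} for a class which includes Newtonian fluids. Abels left open the existence of weak solutions in which the capillary force is that of $\partial E(t)$ itself, and named oscillation and concentration of the interface as possible obstructions. Ambrose, Lopes Filho, Nussenzveig Lopes and Strauss \cite{ALNS} studied a single transported curve in two dimensions. They examined criteria for the closure of the limit system, and gave conditions under which the limit still depends on $\sigma$. To our knowledge, it was not known whether the momentum equation and the dissipation in \eqref{energy} rule out the loss of surface tension. The answer is different when there is mass transfer across the interface, since the dissipation then controls the curvature. In that setting, Abels and R\"oger \cite{AR} passed to the limit by means of Sch\"atzle's compactness theorem for integral varifolds \cite{Sc}, and Liu and Tonegawa \cite{LT2} obtained integral varifolds as limits of the planar Navier--Stokes/Allen--Cahn system. For diffuse interface models with very small mobility, the Young--Laplace law is known to fail in the limit because the transition profile is distorted \cite{AL}. Our interfaces are sharp, and the mechanism is a geometric one.

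Let us describe this mechanism. Because of the pressure, the dissipation controls the first variation
\[
\delta\Gamma(\phi)=\int_\Gamma\tau\cdot\partial_s\phi\,ds
\]
only for divergence-free $\phi$. The standard double bubble \cite{Fo}, which consists of three circular arcs meeting at $120$ degrees, has zero first variation for all such $\phi$. We cut a curve into short pieces and make each piece the middle arc of a double bubble. The resulting chain separates the two phases, is less than six times as long as the curve, and exerts no force.

There are two difficulties. First, the chain has many crossings. Since $\|\delta\Gamma\|_{-1}$ is scale invariant, rounding off a crossing at one small scale has a cost which does not become small with that scale. We instead close the angle of the crossing gradually over $N$ scales. The forces on opposite half-branches then cancel at each scale, and the cost is $O(N^{-1/2})$. This is a form of the familiar logarithmic cut-off. Second, a chain which is stretched by the flow leaves equilibrium. We therefore corrugate the curve beforehand, in the manner of Nash and Kuiper \cite{Ku}, so that it can follow the flow without being stretched.

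Section 2 contains the notation and the statements. Section 3 collects the estimates used throughout, and Section 4 constructs Jordan curves with a prescribed effective tension. The main theorem is proved in Section 5. In Section 6 we obtain forces which are small in $L^2$, and Section 7 contains some closing comments. The Appendix proves a compactness theorem which complements the examples.

\section{Notation and main theorems}
\subsection{Notation}
We write $(a,b)^\perp=(-b,a)$ and $\nabla^\perp\psi=(\nabla\psi)^\perp$, and set
\[
\cV:=\{\nabla^\perp\psi:\psi\in C_c^\infty(\Omega)\}.
\]
Test functions are extended by zero outside $\Omega$. For a linear functional $\Lambda$ on $\cV$, let
\[
\|\Lambda\|_{-1}:=\sup\{\Lambda(\phi):\|\nabla\phi\|_{L^2}\le1\},\qquad
\|\Lambda\|_{0}:=\sup\{\Lambda(\phi):\|\phi\|_{L^2}\le1\}.
\]
A vector field $f$ is identified with $\phi\mapsto\int f\cdot\phi\,dx$.

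A \emph{system} $\cC$ is a finite family of closed immersed curves which are $C^1$ and piecewise smooth. The curves may cross or coincide, and integrals over $\cC$ are taken with multiplicity. We write $s$ for arc length, $\tau$ for the unit tangent, $n=\tau^\perp$ and $\partial_s\tau=\kappa n$. For $\phi=\nabla^\perp\psi$ we have $n\cdot\phi=\partial_s\psi$, so that the first variation is
\begin{equation}\label{fv}
\delta\cC(\phi):=\int_\cC\tau\cdot\partial_s\phi\,ds=-\int_\cC\partial_s\tau\cdot\phi\,ds=\int_\cC\psi\,d\kappa.
\end{equation}
The measure $d\kappa$ consists of $\partial_s\kappa\,ds$ and of atoms at the jumps of $\kappa$. It does not depend on the orientation. A system is \emph{generic} if it is smooth and its only multiple points are finitely many transversal double points. By the transversality theorem, a smooth system can be made generic by a perturbation which is arbitrarily small in $C^3$.

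We fix an even function $\chi\in C_c^\infty((-1,1);[0,1])$ with $\chi=1$ on $[-\frac12,\frac12]$.

\subsection{Classical solutions and their convergence}
A \emph{motion} on $[0,T]$ is a pair $(u,E)$ with the following properties. The sets $E(t)\Subset\Omega$ form a smooth family of smooth open sets. The field $u$ is continuous, divergence-free, zero on $\partial\Omega$, and smooth on the space-time closure of each phase. Finally, $\Gamma(t)=\partial E(t)$ is transported by $u$. We say that $u$ \emph{does not stretch} $\Gamma$ if $\tau\cdot\partial_su=0$ on $\Gamma(t)$ for all $t$. Equivalently, the flow of $u$ preserves arc length on the interface.

A motion is a \emph{classical solution} with coefficient $\sigma\in\R$ and force $f$ if \eqref{NS} holds for some $p$, where $p$ and $f$ are smooth on the closure of each phase. Integration by parts then gives, for all $t$ and all $\phi\in\cV$,
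\begin{equation}\label{weak}
\int_\Omega f\cdot\phi\,dx=\cB[u,E](\phi)+\sigma\,\delta\Gamma(t)(\phi),
\end{equation}
where
\[
\cB[u,E](\phi):=\int_\Omega\rho_E(\partial_tu+u\cdot\nabla u)\cdot\phi+2\mu_EDu:D\phi\,dx.
\]
For motions, we write $(u_k,E_k)\to(u,E)$ if
\begin{itemize}
\item[(C1)] $\sup_{t\in[0,T]}\big(\|u_k-u\|_{H^1(\Omega)}+\|\partial_tu_k-\partial_tu\|_{L^2(\Omega)}\big)\to0$, and
\item[(C2)] there are $\eps_k\to0$ such that, for all $t$, the pairs $(u_k(t),E_k(t))$ and $(u(t),E(t))$ agree outside the $\eps_k$-neighborhood of $\Gamma(t)$.
\end{itemize}
Since $u$ is Lipschitz and $H^1(\Omega)\subset L^4(\Omega)$, these conditions imply
\begin{equation}\label{bulk}
\sup_{t\in[0,T]}\|\cB[u_k,E_k]-\cB[u,E]\|_{-1}\to0.
\end{equation}

\subsection{Main results}
The data for the main theorem are the following.
\begin{assumption}\label{ass}
\leavevmode
\begin{itemize}
\item[(A1)] $\sigma>0$, $\sigma'\in\R$ and $0<T<\infty$.
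\item[(A2)] $(u,E)$ is a classical solution on $[0,T]$ with coefficient $\sigma'$ and force $f$, and $\Gamma(t)$ is a Jordan curve.
\item[(A3)] Either $\sigma'=0$, or $u$ does not stretch $\Gamma$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{main}
Under Assumption \ref{ass}, there exist classical solutions $(u_k,E_k)$ on $[0,T]$, with coefficient $\sigma$ and forces $f_k$, having the following properties.
\begin{itemize}
\item[(S1)] $\Gamma_k(t)=\partial E_k(t)$ is a smooth Jordan curve, and $\sup_{k,t}\cH^1(\Gamma_k(t))<\infty$.
\item[(S2)] $(u_k,E_k)\to(u,E)$ and $\sup_t\|f_k-f\|_{-1}\to0$.
\item[(S3)] $\sup_t\|\sigma\,\delta\Gamma_k(t)-\sigma'\,\delta\Gamma(t)\|_{-1}\to0$.
\item[(S4)] If $\sigma'<\sigma$ and $\Gamma(t)$ is not a circle, then no subsequential varifold limit of $\Gamma_k(t)$ is rectifiable.
\end{itemize}
\end{theorem}

If the interface is allowed to have many components, there are stationary examples whose forces are small in a stronger norm. Below, $P(E)$ is the perimeter of $E$.

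\begin{theorem}\label{L2}
Let $\sigma>0$ and let $E\Subset\Omega$ be a set of finite perimeter. There exist smooth open sets $E_k\Subset\Omega$ such that
\[
|E_k\triangle E|\to0,\qquad\limsup_{k\to\infty}P(E_k)\le6P(E),\qquad\|\delta(\partial E_k)\|_0\to0.
\]
Moreover, $(0,E_k)$ is a stationary classical solution with coefficient $\sigma$ and a force $f_k$ satisfying $\|f_k\|_{L^2}\to0$.
\end{theorem}

The last theorem describes the compactness which remains at a fixed time. It is a short consequence of the dimension estimate in \cite{ADHR}.

\begin{theorem}\label{struct}
Let $\Gamma_k\subset\Omega$ be smooth Jordan curves with $\sup_k\big(\cH^1(\Gamma_k)+\|\delta\Gamma_k\|_{-1}\big)<\infty$. Then there exist a compact connected rectifiable set $K$ with $\cH^1(K)<\infty$ and a real-valued $\vartheta\in L^1(\cH^1\lfloor_K)$ such that, along a subsequence,
\[
\delta\Gamma_k(\phi)\to\int_K\vartheta\,\tau\otimes\tau:\nabla\phi\,d\cH^1\qquad\mbox{for all }\phi\in\cV.
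\]
\end{theorem}

\subsection{Comments on the main results}
\begin{itemize}
\item[(A2)] With $\sigma'=0$, one may take $u=0$, $f=0$ and a drop of any shape. If the two fluids have the same density and viscosity, one may take any smooth solution of the Navier--Stokes equations and any smooth Jordan curve transported by it.
\item[(S1)] The energies are bounded and satisfy \eqref{energy}. The interfaces do not change their topology, and no droplets are detached.
\item[(S2)] The limit satisfies \eqref{weak} with $\sigma'$ in place of $\sigma$. If $\sigma'\ne\sigma$, then by \eqref{fv} it satisfies \eqref{weak} with $\sigma$ only at those times at which $\Gamma(t)$ is a circle.
\item[(S3)] Every smooth Jordan domain at rest is a classical solution with coefficient $\sigma'$ for a suitable force. Hence $\vartheta$ in Theorem \ref{struct} can be any real constant, on any smooth Jordan curve. In particular, it need be neither integer-valued nor positive.
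\item[(S4)] Collapsing sheets can only increase the tension, so they do not account for these examples.
\end{itemize}
Theorem \ref{L2} also concerns the two-phase Muskat problem, in which the momentum equation is replaced by Darcy's law $\mu_Eu+\nabla p=f$, with $[p]=\sigma\kappa$ and $[u\cdot n]=0$. The same $E_k$ and $f_k$ give stationary solutions of this problem. For $f=0$, its dissipation at a set $E$ is at most $C\|\delta(\partial E)\|_0^2$. Thus the lower semicontinuous envelope of the dissipation, along sequences of bounded perimeter, vanishes at every $E\Subset\Omega$ of finite perimeter. This shows why an additional hypothesis, such as the convergence of perimeters assumed by Jacobs, Kim and M\'esz\'aros \cite{JKM}, is needed to identify the capillary force from such bounds.

\section{Key estimates}
We estimate forces carried by curves by combining a bound for the density ratio with the trace inequality of Meyers and Ziemer, as is done in \cite[Section 3]{LT1}.

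\begin{theorem}[\cite{MZ}]\label{MZ}
If a Radon measure $\lambda$ on $\R^2$ satisfies $\lambda(B_r(x))\le Dr$ for all discs, then $\int|w|\,d\lambda\le CD\int|\nabla w|\,dx$ for all $w\in C_c^1(\R^2)$, with an absolute constant $C$.
\end{theorem}

For the length measure of a system $\cC$, one may take $D=\int_\cC|\kappa|\,ds$; see \cite{Po} and \cite[Proposition 3.1]{LT1}. Applying Theorem \ref{MZ} to $w^2$, we get
\begin{equation}\label{trace}
\int w^2\,d\lambda\le CD\|w\|_{L^2}\|\nabla w\|_{L^2}.
\end{equation}
Next, let $Q$ be a disc, or an annulus of fixed shape, with diameter comparable to $\ell$. Suppose that $\lambda$ is supported in $Q$ at a distance comparable to $\ell$ from $\partial Q$, and let $w_Q$ be the mean of $w$ over $Q$. We apply Theorem \ref{MZ} to the product of $w-w_Q$ and a cut-off function. The Poincar\'e inequality then gives
\begin{equation}\label{poin}
\int|w-w_Q|\,d\lambda\le CD\,\ell\,\|\nabla w\|_{L^2(Q)}.
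\end{equation}

\begin{lemma}\label{cont}
Let $\gamma_j$ and $\gamma$ be closed immersed curves in $\Omega$, parametrized on the same circle. If $\gamma_j\to\gamma$ in $W^{2,2}$, then $\|\delta\gamma_j-\delta\gamma\|_{-1}\to0$. If $\gamma_j\to\gamma$ in $C^3$, then $\|\delta\gamma_j-\delta\gamma\|_0\to0$.
\end{lemma}
\begin{proof}
The total curvatures are bounded, and the speeds are bounded above and below. Let $w\in C_c^\infty(\Omega)$ with $\|\nabla w\|_{L^2}\le1$, and let $w_\eps$ be its mollification at scale $\eps$. Then $\|w-w_\eps\|_{L^2}\le C\eps$ and $|\nabla w_\eps|\le C/\eps$. By \eqref{trace} applied to $w-w_\eps$,
\[
\|w\circ\gamma_j-w\circ\gamma\|_{L^2}\le C\eps^{1/2}+C\eps^{-1}\|\gamma_j-\gamma\|_{L^\infty}.
\]
Hence the functions $w\circ\gamma_j$ are bounded in $L^2$ and converge to $w\circ\gamma$, uniformly in $w$. The derivative of $\tau$ with respect to the parameter converges in $L^2$ in the first case, and that of $\kappa$ does so in the second. Both claims follow from \eqref{fv}.
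\end{proof}

The next lemma expresses the cancellation between branches issuing from one point.

\begin{lemma}\label{log}
Let $0<r\le1$ and $N\in\mathbb N$. Let $z_1,\dots,z_m:[0,r]\to\Omega$ be $M$-bi-Lipschitz maps with a common initial point, and let $c_1+\dots+c_m=0$. Then, for $w\in C_c^\infty(\Omega)$,
\begin{gather}
\int_{re^{-N}}^r\Big|\sum_{i=1}^mc_i\,w(z_i(x))\Big|\,\frac{dx}{Nx}\le CN^{-1/2}\|\nabla w\|_{L^2},\label{log1}\\
\int_0^r|w(z_i(x))|\,dx\le Cr^{1/2}\|\nabla w\|_{L^2},\label{log2}
\end{gather}
where $C$ depends only on $M$, $\sum|c_i|$ and $\Omega$.
\end{lemma}
\begin{proof}
The image of $dx$ under $z_i$ satisfies the hypothesis of Theorem \ref{MZ} with $D=2M$. Thus \eqref{log2} follows from the Cauchy--Schwarz inequality, \eqref{trace} and the Poincar\'e inequality.

For $1\le j\le N$, let $I_j=[re^{-j},re^{1-j}]$. Let $Q_j$ be the annulus about the initial point with radii $re^{-j}/(2M)$ and $2Mre^{1-j}$. Since $\sum c_i=0$, we may subtract $w_{Q_j}$ from $w$, and \eqref{poin} gives
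\[
\int_{I_j}\Big|\sum_ic_i\,w(z_i(x))\Big|\,\frac{dx}x\le C\|\nabla w\|_{L^2(Q_j)}.
\]
The annuli have bounded overlap, so the sum over $j$ is at most $CN^{1/2}\|\nabla w\|_{L^2}$. Dividing by $N$ proves \eqref{log1}.
\end{proof}

We use this lemma with the following cut-off. Fix a smooth nondecreasing function $\zeta$ which vanishes exactly on $(-\infty,-1]$ and equals $1$ on $[0,\infty)$, and set
\[
\zeta_N(x):=\zeta\big(N^{-1}\log(|x|/r)\big).
\]
This function is even, vanishes for $|x|\le re^{-N}$, equals $1$ for $|x|\ge r$, and satisfies
\begin{equation}\label{zeta}
|\zeta_N^{(i)}(x)|\le\frac C{N|x|^i},\qquad i=1,2,3.
\end{equation}

\section{Jordan curves with a prescribed effective tension}
In this section, $c(\cdot,t):\R/L\Z\to\Omega$, $t\in[0,T]$, is a smooth family of Jordan curves parametrized by arc length. For small $d_0>0$, we define on the flat cylinder $Z=(\R/L\Z)\times[-d_0,d_0]$
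\begin{equation}\label{Psi}
\Psi_t(z):=c(z_1,t)+\eta\,n(z_1,t),\qquad\eta:=\frac{2z_2}{1+\sqrt{1-2\kappa(z_1,t)z_2}}.
\end{equation}
Here $n$ and $\kappa$ belong to $c$. Since $\eta-\kappa\eta^2/2=z_2$, the Jacobian of $\Psi_t$ is $(1-\kappa\eta)\partial_2\eta=1$. Thus $\Psi_t$ is a smooth family of area-preserving embeddings, and
\begin{equation}\label{DPsi}
\partial_1\Psi_t=(1-\kappa z_2)\tau+O(z_2^2),\qquad\partial_2\Psi_t=(1+\kappa z_2)n+O(z_2^2).
\end{equation}

For points $A\ne B$ in the plane and $|\omega|<\pi$, the \emph{$\omega$-arc} from $A$ to $B$ is the circular arc whose initial tangent makes the angle $\omega$ with $B-A$. The $0$-arc is the segment. The final tangent makes the angle $-\omega$ with $B-A$, and the curvature is $-2\sin\omega/|B-A|$. For $\phi=\nabla^\perp\psi$, integration by parts gives
\begin{equation}\label{arc}
\int_{\omega\text{-arc}}\tau\cdot\partial_s\phi\,ds=\tau\cdot\phi\Big|_A^B+\frac{2\sin\omega}{|B-A|}\big(\psi(B)-\psi(A)\big).
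\end{equation}

Given $\vartheta\in\R$, choose an integer $m\ge1$ and $\alpha\in(0,\pi)$ with
\[
1+2m\cos\alpha=\vartheta.
\]
For $\vartheta=0$, one can take $m=1$ and $\alpha=2\pi/3$. Let $\ell>0$ be small with $L/\ell$ an even integer, and let $A_j=(j\ell,0)\in Z$. The $j$-th \emph{link} consists of the segment from $A_j$ to $A_{j+1}$ and of $m$ copies of each of the $\alpha$-arc and the $(-\alpha)$-arc between these points. An $\alpha$-arc followed by a $(-\alpha)$-arc is $C^1$, and so is the reverse concatenation. The links therefore form a system $\cP_\ell$ of $2m+1$ closed curves, each of which winds once around $Z$ (Figure \ref{fig}, left). Its total length is $(1+2m\alpha/\sin\alpha)L$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,baseline=0]
\draw (-0.3,0)--(4.3,0);
\foreach \j in {0,1,2,3}{
\draw (\j,0) arc (210:-30:0.57735);
\draw (\j,0) arc (150:390:0.57735);}
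\end{tikzpicture}
\hspace{1cm}
\begin{tikzpicture}[scale=5,baseline=0]
\foreach \a in {1,-1}{\foreach \b in {1,-1}{
\begin{scope}[xscale=\a,yscale=\b]
\draw[very thick] (0,0)--(0,0.132) arc (180:135.58:0.04167) arc (135.58:120:0.33333) arc (120:0:0.25);
\draw (0,0.15616) arc (-90:-44.42:0.01667) arc (135.58:120:0.33333) -- ++(30:0.42);
\end{scope}}}
\end{tikzpicture}
\caption{Left: the chain for $\vartheta=0$. Right: the replacement for a crossing used in Section \ref{secL2}. The thick curves have multiplicity three.}\label{fig}
\end{figure}

\begin{proposition}\label{chain}
There is a constant $C$, independent of $\ell$, such that
\[
\sup_{t\in[0,T]}\|\delta(\Psi_t\cP_\ell)-\vartheta\,\delta c(\cdot,t)\|_{-1}\le C\ell^{1/2}.
\]
\end{proposition}
\begin{proof}
Let $X$ be a divergence-free field on a disc containing the $j$-th link. When \eqref{arc} is summed over the link, the terms with $\sin\omega$ cancel, and we obtain
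\begin{equation}\label{link}
\int_{\rm link}\tau\cdot\partial_sX\,ds=\vartheta\,\big(X_1(A_{j+1})-X_1(A_j)\big).
\end{equation}
The choice $X=(z_1,-z_2)$ gives
\begin{equation}\label{virial}
\int_{\rm link}(\tau_1^2-\tau_2^2)\,ds=\vartheta\ell.
\end{equation}

Now fix $t$ and $\phi\in\cV$, and put $X=(D\Psi_t)^{-1}\phi\circ\Psi_t$. As $\Psi_t$ preserves area, $X$ is divergence-free on $Z$. Also $\|X\|_{H^1(Z)}\le C\|\nabla\phi\|_{L^2}$. Summing \eqref{link} over $j$ shows that $\delta\cP_\ell(X)=0$. Set
\[
F(z,q):=|D\Psi_t(z)q|-|q|.
\]
This function is smooth for $q\ne0$, and \eqref{DPsi} shows that
\begin{equation}\label{F}
F=0,\qquad\partial_{z_2}F=-\kappa(z_1,t)\frac{q_1^2-q_2^2}{|q|}\qquad\mbox{when }z_2=0.
\end{equation}
Let $z(s)$ run through the curves of $\cP_\ell$. The quantity $\delta(\Psi_t\cP_\ell)(\phi)$ is the derivative at $\eps=0$ of the length of $\Psi_t(z+\eps X(z))$. Using $\delta\cP_\ell(X)=0$ and integrating by parts along the closed $C^1$ curves, we find
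\[
\delta(\Psi_t\cP_\ell)(\phi)=\int_{\cP_\ell}e\cdot X\,ds,\qquad e:=F_z(z,z')-\frac d{ds}F_q(z,z').
\]
On $\cP_\ell$ we have $|z_2|\le C\ell$, so $|F_{qq}|\le C\ell$ by \eqref{F}. Since $|z''|\le C/\ell$, it follows that $|e|\le C$. Moreover $F_q$ vanishes at the points $A_j$. Hence \eqref{virial} and \eqref{F} give
\[
\int_{\rm link}e\,ds=\int_{\rm link}F_z\,ds=\big(0,-\vartheta\ell\,\kappa(j\ell,t)\big)+O(\ell^2).
\]
On the other hand,
\[
\vartheta\,\delta c(\phi)=-\vartheta\int_0^L\kappa(z_1,t)X_2(z_1,0)\,dz_1.
\]
The difference of the two first variations is thus $\sum_j\int X\cdot d\lambda_j$, where the vector measure $\lambda_j$ has bounded density with respect to length on the $j$-th link and has total integral $O(\ell^2)$. Let $Q_j$ be a disc about $A_j$ of radius $C\ell$ which contains the link in its concentric half. By \eqref{poin},
\[
\Big|\int X\cdot d\lambda_j\Big|\le C\ell\|\nabla X\|_{L^2(Q_j)}+C\ell^2|X_{Q_j}|\le C\ell\|X\|_{H^1(Q_j)}.
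\]
There are $L/\ell$ discs and they have bounded overlap. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

We now keep $\ell$ fixed and remove the crossings.

\begin{proposition}\label{resolve}
For every $\eps>0$, there is a smooth simple closed curve $\gamma$ in the $\eps$-neighborhood of $\cP_\ell$ which is not contractible in $Z$, whose length exceeds that of $\cP_\ell$ by at most $\eps$, and which satisfies
\[
\sup_{t\in[0,T]}\|\delta(\Psi_t\gamma)-\delta(\Psi_t\cP_\ell)\|_{-1}\le\eps.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to straight double points.} By Lemma \ref{cont} and the compactness of $[0,T]$, we may replace $\cP_\ell$ by any system which is sufficiently close to it in $W^{2,2}$. We first make it smooth and generic. At a double point, we write each branch as a graph $y=g(x)$ over its tangent line, so that $g=O(x^2)$. We then replace $g$ by $(1-\chi(x/r_0))g$. As $r_0\to0$, this change tends to zero in $W^{2,2}$, and it does not alter the set of double points. We obtain a generic system $\cP$ which is straight near its double points. The union of its curves is connected. Indeed, each of the $2m$ wavy curves of $\cP_\ell$ crosses the axis transversally, and such crossings persist under $C^1$-small perturbations.

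\emph{Step 2: removal of a double point.} Take either of the two angle bisectors as the $x$-axis. The branches are then $y=\pm ax$ with $a>0$. Let $r$ be so small that the rectangle $\{|x|\le2r,\ |y|\le2ar\}$ meets $\cP$ only in these two segments. Replace the branches by
\[
z_\pm(x)=\big(x,\pm ax\,\zeta_N(x)\big).
\]
Let $z$ be one of them. By \eqref{zeta}, $z'$ is even and bounded, while $z''$ is odd, is supported in $re^{-N}\le|x|\le r$, and satisfies $|z''|\le C/(N|x|)$. The unit tangent of $\Psi_t\circ z$ is $U(z,z')$, where $U(z,q)=D\Psi_t(z)q/|D\Psi_t(z)q|$. Since $|z||z''|\le C$,
\[
\frac d{dx}U(z,z')=U_q(0,z')z''+O(1).
\]
The first term on the right is odd in $x$ and is bounded by $C/(N|x|)$. We apply Lemma \ref{log} to the two arcs $x\mapsto\Psi_t(z(\pm x))$, with coefficients $1$ and $-1$. This gives
\[
\Big|\int_{-r}^r\frac d{dx}U(z,z')\cdot\phi(\Psi_t(z))\,dx\Big|\le C\big(N^{-1/2}+r^{1/2}\big)\|\nabla\phi\|_{L^2},
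\]
with $C$ independent of $N$, $r$ and $t$. For the original straight branch, the same integral is at most $Cr^{1/2}\|\nabla\phi\|_{L^2}$ by \eqref{log2}. Thus the change in the first variation is as small as we wish, and the change in length is $O(r)$.

The new branches coincide near $x=0$. Counted with multiplicity, their union is the union of the two smooth graphs $y=\pm a|x|\zeta_N(x)$. We reconnect the system along these graphs, which has no effect on the first variation. Finally, we replace them by the disjoint graphs
\[
y=\pm\big(a|x|\zeta_N(x)+h\,\chi(x/r)\big).
\]
By Lemma \ref{cont}, the effect of this last change tends to zero as $h\downarrow0$.

\emph{Step 3: choice of the bisectors.} Performing Step 2 at all double points produces disjoint smooth simple closed curves. The two bisectors at a double point correspond to the two ways of reconnecting the branches there. We use a classical argument on non-crossing Euler tours (cf.\ \cite{Ko}), and choose the bisectors so that the number of curves is least. Suppose that this number exceeds one. Since $\cP$ is connected, there is a double point at which the two new graphs belong to different curves. Choosing the other bisector there joins these two curves into one, a contradiction. We thus obtain a single curve $\gamma$. All our changes preserve the class in $H_1(Z;\Z_2)$, and this class is nonzero because $2m+1$ is odd. Hence $\gamma$ is not contractible.
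\end{proof}

\section{Proof of the main theorem}
We first show that the velocity may be prescribed freely near the interface, as long as its values on the interface are kept.

\begin{lemma}\label{glue}
Let $(u,E)$ be a motion. Let $\tilde u$ be a smooth divergence-free field, defined in a space-time neighborhood of the interface and equal to $u$ on the interface. Then there are motions $(u^\eps,E)\to(u,E)$ such that $u^\eps$ is smooth on $\overline\Omega\times[0,T]$ and equals $\tilde u$ near the interface.
\end{lemma}
\begin{proof}
Let $d(x,t)$ be the signed distance to $\Gamma(t)$. The field $\tilde u-u$ is divergence-free and vanishes on $\Gamma(t)$. In a tubular neighborhood, it therefore equals $\nabla^\perp w$, where $w$ and $\nabla w$ vanish on $\Gamma(t)$. The function $w$ is smooth up to the interface from each side, so
\[
|w|\le Cd^2,\qquad|\nabla_{x,t}w|\le C|d|,\qquad|\nabla^2_{x,t}w|\le C.
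\]
Set $u^\eps:=u+\nabla^\perp(\chi(d/\eps)w)$. Then $u^\eps-u$ and its first space-time derivatives are bounded uniformly in $\eps$, and they vanish for $|d|\ge\eps$. This gives (C1) and (C2).
\end{proof}

Next we remove the stretching.

\begin{proposition}\label{slack}
Let $(u,E)$ be a motion such that $u$ is smooth and $\Gamma(t)$ is a Jordan curve. Then there exist $L>0$ and motions $(u_j,E_j)\to(u,E)$ such that $u_j$ is smooth, $\partial E_j(t)$ is a Jordan curve of length $L$, and $u_j$ does not stretch $\partial E_j$.
\end{proposition}
\begin{proof}
Let $L_0=\cH^1(\Gamma(0))$. Let $\Theta_0(\xi,y)$, $\xi\in\R/L_0\Z$, be the chart \eqref{Psi} around $\Gamma(0)$, and let $\Theta_t$ be its composition with the flow of $u$. Then $\Theta_t$ has Jacobian $1$ and maps $\{y=0\}$ onto $\Gamma(t)$. The vectors $\partial_\xi\Theta_t$ and $\partial_y\Theta_t$ are linearly independent. Hence the function
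\[
b\mapsto\frac1{2\pi}\int_0^{2\pi}\big|\partial_\xi\Theta_t(\xi,0)-b\sin\theta\,\partial_y\Theta_t(\xi,0)\big|\,d\theta
\]
is smooth and even, has positive second derivative, and tends to infinity with $|b|$. Fix $\Lambda_0>\max|\partial_\xi\Theta_t(\xi,0)|$. For $\Lambda$ near $\Lambda_0$, there is a unique $b=b(\xi,t,\Lambda)>0$ at which this function equals $\Lambda$, and $b$ is smooth.

Let $R=L_0/(2\pi j)$ with $j$ large, and define
\[
G(\xi,t,\Lambda):=R^2\,b(\xi,t,\Lambda)\sin(\xi/R).
\]
Consider the Jordan curve $\xi\mapsto\Theta_t(\xi,G_\xi)$. We have $G_\xi=O(R)$ and $G_{\xi\xi}=-b\sin(\xi/R)+O(R)$. The speed of this curve has the form $J(\xi,\xi/R,t,\Lambda,R)$, where $J$ is positive, is smooth up to $R=0$, and is $2\pi$-periodic in its second argument. At $R=0$, its mean in that argument is $\Lambda$. An integration by parts shows that the arc length satisfies
\[
a(\xi,t,\Lambda):=\int_0^\xi J\,d\xi'=\Lambda\xi+O(R),\qquad0\le\xi\le L_0,
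\]
and that every derivative of the remainder in $(t,\Lambda)$ is also $O(R)$. By the implicit function theorem, there is a smooth function $\Lambda(t)$ with
\[
a(L_0,t,\Lambda(t))=L:=\Lambda_0L_0,
\]
such that $\Lambda(t)-\Lambda_0$ and all its derivatives are $O(R)$. We substitute $\Lambda(t)$, and regard $G$ and $a$ as functions of $(\xi,t)$ from now on.

Put $v:=-a_t/a_\xi$. This function is periodic in $\xi$ because the total length is constant. The preceding estimates give, for $i,l\ge0$,
\begin{equation}\label{symbol}
|\partial_\xi^i\partial_t^lG|\le C_{il}R^{2-i},\qquad|\partial_\xi^i\partial_t^lv|\le C_{il}R^{1-i}.
\end{equation}
Choose $C_0$, independent of $R$, with $|G_\xi|<C_0R/2$, and let
\[
H(\xi,y,t):=\chi\Big(\frac y{C_0R}\Big)\big(G_t-v\,(y-G_\xi)\big).
\]
On the graph $y=G_\xi$, we have $(-H_y,H_\xi)=(v,G_{\xi t}+vG_{\xi\xi})$. Thus the field $\nabla^\perp H$ transports this graph. Along its trajectories on the graph, $a$ is constant, since $a_t+va_\xi=0$. Define
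\[
u_j:=u+\nabla^\perp(H\circ\Theta_t^{-1}).
\]
Since $\Theta_t$ has Jacobian $1$ and $\partial_t\Theta_t=u\circ\Theta_t$, the maps $\Theta_t$ carry trajectories of $\nabla^\perp H$ to trajectories of $u_j$. So $u_j$ transports our Jordan curve and preserves its arc length. Let $E_j(t)$ be the domain which this curve encloses.

By \eqref{symbol}, the space-time derivatives of $H\circ\Theta_t^{-1}$ up to order two are bounded uniformly in $R$. They are supported within distance $CR$ of $\Gamma(t)$. This gives (C1) and (C2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\vartheta=\sigma'/\sigma$. We modify $(u,E)$ in several steps. Each step is arbitrarily small in the sense of (C1) and (C2), and its parameters are chosen after those of the previous steps have been fixed.

\emph{Step 1.} Extend the stream function of $u$ smoothly from the closure of the inner phase across the interface, and apply Lemma \ref{glue} to the resulting field. This makes $u$ smooth without changing it on $\Gamma$.

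\emph{Step 2.} If $\sigma'=0$, apply Proposition \ref{slack}. Otherwise, do nothing. By (A3), the interface now has an arc length parametrization $c(\cdot,t)$ whose points move with the fluid. Its length $L$ does not depend on the accuracy of the approximation. In both cases,
\begin{equation}\label{same}
\vartheta\,\delta c(\cdot,t)=\vartheta\,\delta\Gamma(t),
\end{equation}
where $\Gamma(t)$ is the original interface.

\emph{Step 3.} Let $\Psi_t$ be given by \eqref{Psi}. The field $\partial_t\Psi_t\circ\Psi_t^{-1}$ is divergence-free and agrees with the present velocity on $c(\cdot,t)$. By Lemma \ref{glue}, we may assume that the velocity equals this field on $\Psi_t(Z)$, after decreasing $d_0$. Then $\Psi_t\gamma$ is transported by the fluid for every curve $\gamma\subset Z$.

\emph{Step 4.} Choose $\ell$ small, and then choose $\gamma$ by Proposition \ref{resolve}. Take $\Psi_t\gamma$ as the new interface. It is a Jordan curve which is not contractible in a thin annular neighborhood of $c(\cdot,t)$. The enclosed domain is therefore changed only in this neighborhood. For sufficiently small parameters, its length is at most $2(1+2m\alpha/\sin\alpha)L$. By Propositions \ref{chain} and \ref{resolve} and by \eqref{same}, we can make
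\[
\sup_t\|\delta(\Psi_t\gamma)-\vartheta\,\delta\Gamma(t)\|_{-1}
\]
as small as we wish.

\emph{Step 5.} Let $d$ be the signed distance to the new interface. Adding $\nabla^\perp(gd^2)$ to the velocity leaves its values on the interface unchanged, and changes $\tau\cdot Du\,n$ there by $-g$. By Lemma \ref{glue} with a suitable smooth $g$, we may thus assume that the velocity is smooth and that $\tau\cdot Du\,n=0$ on the interface.

Letting the accuracy of all steps tend to zero, we obtain motions $(u_k,E_k)\to(u,E)$ which satisfy (S1) and (S3). By Step 5, the vector $[2\mu_{E_k}Du_k]n$ is normal to $\Gamma_k(t)$. Let $p_k=0$ in the outer phase. In the inner phase, let $p_k$ be a smooth function with the boundary values
\[
p_k=n\cdot[2\mu_{E_k}Du_k]n+\sigma\kappa.
\]
Define $f_k$ in each phase by the first equation of \eqref{NS}. Then $(u_k,E_k)$ is a classical solution with coefficient $\sigma$ and force $f_k$. By \eqref{weak}, we have on $\cV$
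\[
f_k-f=\cB[u_k,E_k]-\cB[u,E]+\sigma\,\delta\Gamma_k(t)-\sigma'\,\delta\Gamma(t).
\]
Hence (S2) follows from \eqref{bulk} and (S3).

To prove (S4), suppose that $\vartheta<1$ and that a varifold limit of $\Gamma_k(t)$ is rectifiable. By (C2), it is supported on $\Gamma(t)$, so it is this curve with some multiplicity $\theta\in L^1$. The lower semicontinuity of perimeter gives $\theta\ge1$. By (S3),
\[
\int_{\Gamma(t)}(\theta-\vartheta)\,\tau\cdot\partial_s\phi\,ds=0\qquad\mbox{for all }\phi\in\cV.
\]
Every smooth tangential field $g\tau$ on $\Gamma(t)$ is the restriction of some $\phi\in\cV$, and then $\tau\cdot\partial_s\phi=\partial_sg$. Thus $\theta-\vartheta$ is a constant, which is positive. It follows that $\delta\Gamma(t)=0$ on $\cV$. By \eqref{fv}, $\kappa$ is constant, so $\Gamma(t)$ is a circle.
\end{proof}

\section{Stationary solutions with forces small in $L^2$}\label{secL2}
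For the norm $\|\cdot\|_0$, we have to estimate $\int\psi\,d\kappa$ by $\|\nabla\psi\|_{L^2}$. The logarithmic cut-off can now be applied to the curvature, but no longer to the angle of a crossing.

\begin{lemma}\label{straight}
Consider finitely many branches of a system passing through one point, and suppose that their jumps of curvature at this point add up to zero. Then these branches can be made straight near the point by a change which is supported in an arbitrarily small neighborhood, is arbitrarily small in $C^1$, and alters the first variation arbitrarily little in $\|\cdot\|_0$.
\end{lemma}
\begin{proof}
Write the $i$-th branch as a graph $g_i$ over its oriented tangent line. Then $g_i=\kappa_i^\pm x^2/2+O(|x|^3)$ for $\pm x>0$, and $\sum_i(\kappa_i^+-\kappa_i^-)=0$. Replace $g_i$ by $\tilde g_i=g_i\zeta_N$, and let $z_i(x)$ parametrize the new graph. By \eqref{zeta},
\[
\tilde g_i'=O(|x|),\qquad\tilde g_i''=O(1),\qquad\tilde g_i'''=\kappa_i^\pm Y+O(1),\qquad Y:=(x^2\zeta_N/2)'''.
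\]
The function $Y$ is odd, is supported in $re^{-N}\le|x|\le r$, and satisfies $|Y|\le C/(N|x|)$. The new curvature $\tilde g_i''(1+(\tilde g_i')^2)^{-3/2}$ therefore has derivative $\kappa_i^\pm Y+O(1)$. By \eqref{log2}, the contribution of $|x|\le r$ to $\int\psi\,d\kappa$ for the new system is
\[
\int_0^rY(x)\sum_i\big(\kappa_i^+\psi(z_i(x))-\kappa_i^-\psi(z_i(-x))\big)\,dx+O\big(r^{1/2}\|\nabla\psi\|_{L^2}\big).
\]
By \eqref{log1}, the integral is $O(N^{-1/2}\|\nabla\psi\|_{L^2})$. For the old system, the atoms cancel and the remaining contribution is $O(r^{1/2}\|\nabla\psi\|_{L^2})$. It suffices to take $r$ small and $N$ large.
\end{proof}

We replace each crossing by an explicit equilibrium without crossings. It is modeled on wet foams, in which bubbles are pressed together by suction in the Plateau borders \cite{WH}.

\begin{lemma}\label{plug}
Let a generic system be straight near one of its double points. In an arbitrarily small neighborhood of this point, the two branches can be replaced by two smooth arcs and six smooth Jordan curves, all pairwise disjoint. The resulting system is smooth, and the changes in its length and in its first variation, measured in $\|\cdot\|_0$, are arbitrarily small.
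\end{lemma}
\begin{proof}
Choose coordinates in which the branches are $y=\pm x\tan\alpha$ with $0<\alpha\le\pi/4$. Let $\beta=\arcsin(5/7)$, so that $\beta>\pi/4$ and $\cos\beta=\sqrt{24}/7$.

\emph{Step 1: an exact equilibrium.} Starting at the origin, follow the positive $y$-axis up to the point $A_0=(0,d)$, where
\[
d:=\frac{\sqrt{24}-2\cos\alpha}{24}>0.
\]
Continue with a $C^1$ path which consists of
\begin{itemize}
\item an arc of curvature $-24$, ending at the point $A_1$ where the tangent angle is $\beta$;
\item an arc of curvature $-3$, ending at the point $A_2$ where the tangent angle is $\alpha$;
\item an arc of curvature $-4$, ending where the tangent angle is $-\pi/2$.
\end{itemize}
The final height is
\[
d+\frac{\cos\beta}{24}+\frac{\cos\alpha-\cos\beta}3-\frac{\cos\alpha}4=0.
\]
Together with its reflection in the $x$-axis, this path therefore bounds a $C^1$ convex domain $B_+\subset\{x>0\}$. Let $B_-$ be the reflection of $B_+$ in the $y$-axis.

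The abscissa of $A_1$ is $(1-\sin\beta)/24=1/84=(\sin\beta)/60$. Hence there is an arc of curvature $60$ from the mirror image of $A_1$ to $A_1$, along which the tangent angle increases from $-\beta$ to $\beta$. Continue this arc along $\partial B_+$ from $A_1$ to $A_2$, and then along the tangent ray. Do the same on the left by symmetry. Call the resulting $C^1$ curve $S_+$, and let $S_-$ be its reflection in the $x$-axis (Figure \ref{fig}, right). The lowest point of $S_+$ has height $d+\frac{\cos\beta}{24}-\frac{1-\cos\beta}{60}>0$, so $S_+$ and $S_-$ are disjoint. They do not enter the open sets $B_\pm$. Indeed, the rays lie on supporting lines, and the supporting lines at $A_1$ and at its mirror images separate the middle arcs from $B_\pm$.

Take $S_+$ and $S_-$ once, and $\partial B_+$ and $\partial B_-$ three times each. The measure $d\kappa$ of this configuration has only atoms, and their weights are
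\begin{align*}
\mbox{at }A_0:&\quad3\cdot(-24)+3\cdot24=0,\\
\mbox{at }A_1:&\quad(-3-60)+3\,(-3+24)=0,\\
\mbox{at }A_2:&\quad(0+3)+3\,(-4+3)=0.
\end{align*}
By symmetry, the same holds at the reflected points. So the configuration contributes nothing to $\int\psi\,d\kappa$.

\emph{Step 2: insertion.} For large $|x|$, the curves $S_\pm$ are given by $y=\pm(|x|\tan\alpha+h)$ with a constant $h$. Fix a small $r>0$ and shrink the configuration by a factor $\lambda\ll r$. On the rays, replace the constant $\lambda h$ by $\lambda h\chi(x/r)$. The result agrees with the original branches for $|x|\ge r$, and we insert it in their place. For fixed $r$, the first variation changes by $O(\lambda)$ in $\|\cdot\|_0$, and the length changes by $O(\lambda)$.

\emph{Step 3: smoothing.} Near each point where the curvature jumps, the branches are ordered graphs $g_i$ over their common tangent line. Their jumps $j_i$ satisfy $\sum j_i=0$. Let $\varrho_\eps\ge0$ be a standard mollifier, and let $\chi_0(x)=\chi(x/r_0)$ with a fixed, sufficiently small $r_0$. Replace $g_i$ by
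\[
g_i^\eps:=(1-\chi_0)g_i+\chi_0\,(g_i*\varrho_\eps).
\]
The new graphs are smooth and are ordered in the same way. The $x$-derivative of their curvature is $j_i\varrho_\eps$ plus a function which is uniformly bounded and tends to zero almost everywhere. By \eqref{trace}, the contribution of the latter tends to zero in $\|\cdot\|_0$. Since $|g_i^\eps|\le C\eps^2$ for $|x|\le\eps$ and $\sum j_i=0$, we also have
\[
\Big|\sum_ij_i\int\varrho_\eps(x)\,\psi(x,g_i^\eps(x))\,dx\Big|
\le\frac C\eps\int_{|x|\le\eps,\ |y|\le C\eps^2}|\partial_y\psi|\,dxdy\le C\eps^{1/2}\|\nabla\psi\|_{L^2}.
\]

\emph{Step 4: separation.} The two smoothed domains are still disjoint, and the two smoothed arcs do not enter them. Replace the three copies of the boundary of each domain by its inner parallel curves at distances $\eta$, $2\eta$ and $3\eta$. All curves are now disjoint. By Lemma \ref{cont}, the effect of this change tends to zero as $\eta\downarrow0$.
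\end{proof}

\begin{proof}[Proof of Theorem \ref{L2}]
Sets of finite perimeter can be approximated by smooth sets, in measure and in perimeter. By inscribing polygons and rounding their corners, we may therefore assume that $\partial E$ is a finite union of disjoint $C^1$ Jordan curves made of circular arcs and segments. Divide each curve into an even number of short pieces. Each piece is an $\omega$-arc with $|\omega|$ small.

To each piece, add the $(\omega+\frac{2\pi}3)$-arc and the $(\omega-\frac{2\pi}3)$-arc with the same endpoints. The three unit tangents add up to zero at either endpoint, and the three curvatures add up to zero as well. By \eqref{arc}, the first variation of these three arcs vanishes on $\cV$. Joining the added arcs with alternating signs, as in Section 4, we obtain a system $\cC$ with three curves for each component of $\partial E$. It satisfies $\|\delta\cC\|_0=0$. As the subdivision is refined, $\cC$ lies in an arbitrarily thin neighborhood of $\partial E$, and its length tends to
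\[
\Big(1+\frac{8\pi}{3\sqrt3}\Big)P(E)\le6P(E).
\]

At each point of subdivision, the three jumps of curvature add up to zero. Lemma \ref{straight} thus makes the system smooth. We then make it generic using Lemma \ref{cont}, make it straight near its double points using Lemma \ref{straight}, and remove these points using Lemma \ref{plug}. Letting all errors tend to zero, we obtain finite families $\cC_k$ of disjoint smooth Jordan curves, with $\|\delta\cC_k\|_0\to0$ and with the asserted bound on their lengths.

Let $E_k$ be the set of points enclosed by an odd number of curves of $\cC_k$. Its boundary is $\cC_k$. In a thin neighborhood of $\partial E$, the system $\cC_k$ is homologous modulo $2$ to $3\,\partial E$, and hence to $\partial E$. Thus $E_k$ and $E$ agree outside this neighborhood, and $|E_k\triangle E|\to0$.

Finally, let $\psi_k\in H^1_0(\Omega)$ solve
\[
\int_\Omega\nabla\psi_k\cdot\nabla\psi\,dx=\sigma\int_{\partial E_k}\psi\,d\kappa\qquad\mbox{for all }\psi\in C_c^\infty(\Omega),
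\]
and put $f_k=\nabla^\perp\psi_k$. Then $\|f_k\|_{L^2}=\sigma\|\delta\cC_k\|_0\to0$. Since $\psi_k$ is a single layer potential with smooth density, it is smooth on the closure of each phase. By \eqref{fv}, the distribution $f_k+\sigma\kappa n\,\cH^1\lfloor_{\partial E_k}$ vanishes on $\cV$, so it is a gradient $\nabla p_k$. This means that $\nabla p_k=f_k$ in each phase and that $[p_k]=\sigma\kappa$, which is \eqref{NS} with $u=0$.
\end{proof}

\section{Final remarks}
\begin{itemize}
\item[(1)] We do not decide whether weak solutions without a varifold defect exist for given initial data. In our examples, the lengths of the initial interfaces are bounded but do not converge to $\cH^1(\Gamma(0))$. There is thus no conflict with the weak-strong stability theorem of Fischer and Hensel \cite{FH}. Our results show that an existence proof by compactness must use more than the energy bound, the topology of the interface and the smallness of the consistency error.
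\item[(2)] We do not know whether one can take $f_k=f$ in Theorem \ref{main}, or whether the boundaries in Theorem \ref{L2} can be connected.
\item[(3)] The examples also give three-dimensional ones on $\Omega\times(\R/\Z)$ which are independent of $x_3$. The forces still converge in the corresponding dual norm, because the $x_3$-average of the horizontal part of a divergence-free field is divergence-free.
\end{itemize}

\appendix
\section{Proof of Theorem \ref{struct}}
We use the following case of \cite[Corollary 1.4]{ADHR}. Let $\mathcal A$ be a homogeneous linear differential operator with constant coefficients whose symbol satisfies $\bigcap_{\xi\ne0}\ker\mathbb A(\xi)=\{0\}$. If a vector-valued Radon measure $M$ on an open set satisfies $\mathcal AM=0$, then $|M|$ vanishes on all Borel sets of zero $\cH^1$ measure.

By the theorems of Blaschke and Go\l\k{a}b, a subsequence of $\Gamma_k$ converges in the Hausdorff distance to a compact connected set $K$ with $\cH^1(K)<\infty$. Such a set is rectifiable; see \cite[Chapter 3]{Fa} for these facts. Along a further subsequence, the measures $(\tau\otimes\tau-\frac12I)\cH^1\lfloor_{\Gamma_k}$ converge weakly in $\Omega$ to a finite measure $M$. It is supported on $K$ and takes values in the trace-free symmetric matrices. For $\phi\in\cV$,
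\[
\int\nabla\phi:dM=\lim_{k\to\infty}\delta\Gamma_k(\phi)\le C\|\nabla\phi\|_{L^2}=\sqrt2\,C\|D\phi\|_{L^2}.
\]
The Riesz representation theorem gives a trace-free symmetric $S\in L^2(\Omega)$ with
\begin{equation}\label{MS}
\int\nabla\phi:dM=\int\nabla\phi:S\,dx\qquad\mbox{for all }\phi\in\cV.
\end{equation}
In other words, $\operatorname{curl}\operatorname{div}(M-S\,dx)=0$. The symbol of this operator is $A\mapsto\xi^\perp\cdot A\xi$. If $A$ is trace-free and symmetric and this expression vanishes for all $\xi$, then $A=0$. The result quoted above therefore gives $M=A\,\cH^1\lfloor_{K\cap\Omega}$ with an integrable matrix field $A$.

At $\cH^1$-a.e.\ $x_0\in K\cap\Omega$, the one-dimensional rescalings of $M$ converge to $A(x_0)$ times the length measure of the tangent line to $K$. Take this line as the $x_1$-axis. For $\phi=\nabla^\perp\psi$ with $\psi\in C_c^\infty(\R^2)$, insert $\phi((\cdot-x_0)/r)$ into \eqref{MS}. The right-hand side is bounded by $C\|S\|_{L^2(B_{Cr}(x_0))}$, which tends to zero with $r$. Hence
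\[
0=\int_\R A(x_0):\nabla\phi(x_1,0)\,dx_1=-A_{12}(x_0)\int_\R\partial_2^2\psi(x_1,0)\,dx_1.
\]
Thus $A_{12}(x_0)=0$, that is, $A=\vartheta\,(\tau\otimes\tau-\frac12I)$ with a real integrable function $\vartheta$. Setting $\vartheta=0$ on $K\cap\partial\Omega$ completes the proof.\qed

\end{document}
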